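\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pt}{\mathcal P_\theta}
\newcommand{\Sk}{\mathsf S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[The rate of free-energy dissipation]{The rate of free-energy dissipation:\\
polynomial in the plane, logarithmic in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

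\begin{document}

\begin{abstract}
K\"oppl and Steenbeck showed that Ising Glauber dynamics drives the free energy
of every translation-invariant state to its minimum, at every positive
temperature. How long does this take? In two dimensions we prove that the excess
free energy decays polynomially, at every temperature and uniformly in the
initial state. In dimensions $d\ge3$ this is false: at low temperature the
worst-case excess at time $t$ is of order exactly $(\log t)^{-1/(d-1)}$.
Correspondingly, the best constant in the coarse modified log-Sobolev inequality
with defect $\epsilon$ is at least a power of $\epsilon$ in the first case and is
$\exp(-\Theta(\epsilon^{-(d-1)}))$ in the second.
\end{abstract}
\maketitle

\section{The problem of the rate of free-energy dissipation}

Since Holley's work \cite{Hol71}, the free energy has been the basic Lyapunov
functional for spin dynamics with several equilibria. Write $h(\mu)$ for the free
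energy of a state $\mu$ minus its minimal value, and $\sigma(\mu)\ge0$ for the
entropy production. Along the semigroup $(S_t)_{t\ge0}$ they are related by
\begin{equation}\label{eq:debruijn}
 h(\mu S_t)=h(\mu)-\int_0^t\sigma(\mu S_u)\,\mathrm du .
\end{equation}
K\"oppl and Steenbeck \cite{KS26} introduced the \emph{coarse modified
log-Sobolev inequality} (coarse MLSI), which asks that for each $\epsilon>0$ there
be a $\delta>0$ with
\begin{equation}\label{eq:coarse}
 \sigma(\mu)\ge\delta\,(h(\mu)-\epsilon)\qquad\text{for all }\mu .
\end{equation}
They proved it for translation-invariant states of the Ising model at every
positive temperature, and deduced that $h(\mu S_t)\to0$ uniformly in $\mu$. We
are interested in the two quantities that their theorem leaves undetermined,
\[
 \delta_*(\epsilon)=\sup\{\delta:\eqref{eq:coarse}\text{ holds}\},
 \qquad \bar h(t)=\sup_\mu h(\mu S_t).
\]
The following observation turns lower bounds on $\delta_*$ into upper bounds on
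$\bar h$, and lower bounds on $\bar h$ into upper bounds on $\delta_*$.

\begin{proposition}[From the coarse MLSI to a rate]\label{prop:meta}
If \eqref{eq:debruijn} and \eqref{eq:coarse} hold, then
$\bar h(t)\le\epsilon+\bar h(0)\,\e^{-\delta t}$.
\end{proposition}
\begin{proof}
The function $t\mapsto\e^{\delta t}(h(\mu S_t)-\epsilon)$ is absolutely continuous
and has non-positive derivative almost everywhere.
\end{proof}

It is remarked in \cite{KS26} that the argument there can be made quantitative
through finite-volume constants, and that the outcome is not expected to be close
to optimal. That outcome is $\bar h(t)\le C(\log t)^{-1/(d-1)}$. Our two main
results show that the expectation is wrong in dimensions $d\ge3$ and right in
dimension two.
\begin{enumerate}
\item For $d\ge3$ and low temperature the logarithmic bound is sharp. Stripes of
width $L$ carry free energy of order $1/L$, and we show that they live for a time
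$\exp(cL^{d-1})$.
\item For $d=2$ the decay is polynomial at every temperature.
\end{enumerate}

The closest earlier work on (2) concerns a square with prescribed boundary
condition. For the plus boundary condition and all subcritical temperatures, the
quasi-polynomial mixing bound of \cite{LMST13} was recently improved to a
polynomial one by Ganguly and Gheissari \cite{GG26}, who also treat the diagonal
Dobrushin boundary condition. An arbitrary initial state, however, produces
arbitrary boundary conditions, with many interfaces of any direction, and for
these the spectral gap can be exponentially small \cite{AY01}. We therefore prove
an inequality that is uniform in the boundary condition but has a defect. Our
proof does not use \cite{GG26}. It shares with that paper the separation of
interfaces from small contours and the use of the classical gap bound on the
logarithmic scale. Other borrowed ideas are credited where they occur.

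\section{Main results for Ising Glauber dynamics}

We fix notation in Section~\ref{sec:setting}, state the results in
Section~\ref{sec:results}, and reduce them to four lemmas in
Section~\ref{sec:reduction}. The two substantial lemmas are proved in
Sections~\ref{sec:slab} and~\ref{sec:plane}, which are independent of each other.

\subsection{Setting and notation}\label{sec:setting}

Let $d\ge2$, $\beta>0$ and $\Omega=\{\pm1\}^{\Z^d}$, and let $\Pt$ be the set of
translation-invariant probability measures on $\Omega$. In $\delta_*$ and $\bar h$,
the state $\mu$ ranges over $\Pt$. As in \cite{KS26}, the spin at $x$ flips at rate
\[
 c(x,\omega)=\exp\Big(-\beta\sum_{y\sim x}\omega_x\omega_y\Big).
\]
The resulting process $(X_t)$ is attractive and has semigroup $(S_t)$.

Let $\Lambda_n=[-n,n]^d\cap\Z^d$. Write $\gamma_{V,\eta}$ for the Ising measure in
a finite set $V$ with boundary condition $\eta$, and $I(\cdot\,|\,\cdot)$ for
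relative entropy. The excess free energy and the entropy production of
$\mu\in\Pt$ are
\[
 h(\mu)=\lim_{n\to\infty}\frac{I(\mu_{\Lambda_n}\,|\,\gamma_{\Lambda_n,+})}{|\Lambda_n|},
 \qquad
 \sigma(\mu)=\int\log\frac{\mathrm d\hat\mu}{\mathrm d(\hat\mu\circ\mathrm{flip}_0^{-1})}\,\mathrm d\hat\mu,
\]
where $\hat\mu=c(0,\cdot)\mu$, and $\sigma(\mu)=\infty$ if the density does not
exist. The functional $h$ is non-negative, bounded and affine, and
\eqref{eq:debruijn} holds \cite{Han96,KS26}. Unless stated otherwise, $c$ and $C$
are positive constants that depend only on $d$ and $\beta$ and may change from
line to line.

Let $\cE$ be the Dirichlet form of the dynamics in $V$ with boundary condition
$\eta$. The Fisher information of a probability measure $\rho=f\gamma_{V,\eta}$ is
\[
 \cJ_{V,\eta}(\rho)=\cE(f,\log f)\ge4\,\cE(\sqrt f,\sqrt f).
\]
We use two standard estimates, both uniform in $\eta$. If $V$ is a rectangular box
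with sides at most $s$, then \cite{Sch94,Mar99}
\begin{equation}\label{eq:gap}
 \Var_{\gamma_{V,\eta}}(g)\le\e^{Cs^{d-1}}\cE(g,g).
\end{equation}
Since every configuration has probability at least $\e^{-C|V|}$, we also have
\cite[Appendix]{DS96}
\begin{equation}\label{eq:entvar}
 I(\rho\,|\,\gamma_{V,\eta})\le C|V|\Var_{\gamma_{V,\eta}}(\sqrt f).
\end{equation}

\subsection{Main results}\label{sec:results}

\begin{theorem}[The optimal coarse MLSI for $d\ge3$]\label{thm:high}
\leavevmode
\begin{enumerate}
\item[(a)] For all $d\ge2$, $\beta>0$, $\epsilon\in(0,1]$ and $t\ge2$,
\[
 \delta_*(\epsilon)\ge\exp(-C\epsilon^{-(d-1)}),\qquad
 \bar h(t)\le C(\log t)^{-1/(d-1)}.
\]
\item[(b)] For $d\ge3$ there is $\beta_0=\beta_0(d)$ such that for all
$\beta\ge\beta_0$, all sufficiently small $\epsilon$ and all $t\ge2$,
\[
 \delta_*(\epsilon)\le\exp(-c\,\epsilon^{-(d-1)}),\qquad
 \bar h(t)\ge c\,(\log t)^{-1/(d-1)}.
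\]
\end{enumerate}
\end{theorem}

\begin{theorem}[A polynomial coarse MLSI for $d=2$]\label{thm:plane}
Let $d=2$. For every $\beta>0$ there is $p=p(\beta)<\infty$ such that
$\delta_*(\epsilon)\ge c\,\epsilon^p$ for $\epsilon\in(0,1]$. Consequently,
\[
 \sigma(\mu)\ge c\,h(\mu)^{p+1}\quad(\mu\in\Pt),\qquad
 \bar h(t)\le Ct^{-1/p}\quad(t>0).
\]
\end{theorem}

\begin{remark}
Part (a) of Theorem~\ref{thm:high} only combines \cite{KS26} with
\eqref{eq:gap}. The new statements are part (b) and Theorem~\ref{thm:plane}. We do
not determine the best exponent $p$, nor the true rate for $d\ge3$ between the
critical point $\beta_c$ and $\beta_0$.
\end{remark}

\subsection{Proof of the main results}\label{sec:reduction}

The first two lemmas give the upper bounds on $\bar h$, and the last two give the
lower bound.

\begin{lemma}[Passage to infinite volume]\label{lem:transfer}
Suppose that
$I(\rho\,|\,\gamma_{\Lambda_n,\eta})\le\epsilon|\Lambda_n|+\kappa\,\cJ_{\Lambda_n,\eta}(\rho)$
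for all $\eta$ and $\rho$. Then $h(\mu)\le\epsilon+C/n+\kappa\,\sigma(\mu)$ for all
$\mu\in\Pt$.
\end{lemma}

\begin{lemma}[Nearly stationary planar states]\label{lem:plane}
Let $d=2$ and $\beta>\beta_c$. There are $a\in(0,1)$ and $K<\infty$ such that, for
all large $n$ and all $\eta$ and $\rho$,
\[
 \cJ_{\Lambda_n,\eta}(\rho)\le n^{-K}\quad\Longrightarrow\quad
 I(\rho\,|\,\gamma_{\Lambda_n,\eta})\le Cn^{2-a}.
\]
\end{lemma}

\begin{lemma}[Survival of a slab]\label{lem:slab}
Let $d\ge3$ and $\beta\ge\beta_0(d)$, and let $L$ be large. If $X_0(x)=-1$ whenever
$|x_d|\le2L$, then $\mathbb P(X_t(x)=+1)\le1/50$ whenever $|x_d|\le L/2$ and
$t\le\exp(cL^{d-1})$.
\end{lemma}

\begin{lemma}[Stripes cost free energy]\label{lem:cost}
Let $d\ge2$ and $\beta\ge\beta_0(d)$. For all $\mu\in\Pt$ and $\ell\in\mathbb N$,
\[
 h(\mu)\ge\frac1\ell\Big(\mu(\omega_0\ne\omega_{\ell e_d})-\frac1{10}\Big).
\]
\end{lemma}

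\begin{proof}[Proof of Theorem~\ref{thm:high}]
(a) By \eqref{eq:gap} and \eqref{eq:entvar}, Lemma~\ref{lem:transfer} gives
$h\le C/n+\e^{Cn^{d-1}}\sigma$. Taking $n=\lceil C/\epsilon\rceil$ bounds
$\delta_*$. For large $t$, apply Proposition~\ref{prop:meta} with
$\delta=t^{-1/2}$ and $\epsilon=C(\log t)^{-1/(d-1)}$.

(b) Put $\ell=4L+1$. Consider the configuration that equals $-1$ on
$\{|x_d|\le2L\}$ and changes sign under translation by $\ell e_d$. Let $\mu_L$ be
uniform on its $2\ell$ translates. At least a fraction $L/\ell$ of all layers lie
within $L/2$ of the middle of a stripe. For $t\le\exp(cL^{d-1})$,
Lemma~\ref{lem:slab} and spin-flip symmetry therefore give
\[
 \mu_LS_t(\omega_0\ne\omega_{\ell e_d})\ge\frac L\ell\cdot\frac{48}{50}\ge\frac15 .
\]
By Lemma~\ref{lem:cost},
\begin{equation}\label{eq:stripes}
 h(\mu_LS_t)\ge\frac1{10\ell}\qquad\text{for }t\le\exp(cL^{d-1}).
\end{equation}
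This is the bound on $\bar h$. For small $\epsilon$ it shows that
$\bar h(t)\ge2\epsilon$ at $t=\exp(c\,\epsilon^{-(d-1)})$. By
Proposition~\ref{prop:meta}, $\delta_*(\epsilon)\le t^{-1}\log(\bar h(0)/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We claim that, for all large $n$ and all $\eta$ and $\rho$,
\[
 I(\rho\,|\,\gamma_{\Lambda_n,\eta})\le Cn^{2-a}+Cn^{K+2}\cJ_{\Lambda_n,\eta}(\rho).
\]
For $\beta>\beta_c$ this follows from Lemma~\ref{lem:plane}, since the left side
never exceeds $Cn^2$. For $\beta\le\beta_c$ it follows from \eqref{eq:entvar},
because the inverse spectral gap in $\Lambda_n$ is then at most polynomial in $n$,
uniformly in $\eta$; see \cite{MOS94} for $\beta<\beta_c$ and \cite{LS12} for
$\beta=\beta_c$.

Lemma~\ref{lem:transfer} gives $h\le Cn^{-a}+Cn^{K+2}\sigma$, so
$\delta_*(\epsilon)\ge c\,\epsilon^p$ with $p=(K+2)/a$. Choosing
$\epsilon=\min\{1,h(\mu)/2\}$ gives $\sigma\ge c\,h^{p+1}$. Inserting this in
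\eqref{eq:debruijn} and integrating gives the rate.
\end{proof}

\begin{remark}
Slow decay also occurs along a single orbit. In the setting of
Theorem~\ref{thm:high}(b), let $\mu$ be proportional to $\sum_kk^{-2}\mu_{2^k}$.
Since $h$ is affine and non-negative, \eqref{eq:stripes} gives
$h(\mu S_t)\ge c(\log t)^{-1/(d-1)}(\log\log t)^{-2}$ for all large $t$.

For $d=2$ and large $\beta$, the conclusion of Lemma~\ref{lem:slab} holds for
$t\le cL$, by finite speed of propagation and comparison with the process started
from all minus. Hence $\bar h(t)\ge c/t$ for $t\ge1$, and only the exponent in
Theorem~\ref{thm:plane} can be improved there.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We may assume $\sigma(\mu)<\infty$. Let $\rho_\eta$ be the conditional law under
$\mu$ of the spins in $\Lambda_n$, given that the others agree with $\eta$. By
\cite[Lemma~2.4 and the proof of Lemma~2.5]{KS26},
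\[
 h(\mu)\le\epsilon_n+\frac1{|\Lambda_n|}\int I(\rho_\eta\,|\,\gamma_{\Lambda_n,\eta})\,\mu(\mathrm d\eta),
 \qquad
 \int\cJ_{\Lambda_n,\eta}(\rho_\eta)\,\mu(\mathrm d\eta)=|\Lambda_n|\,\sigma(\mu).
\]
Here $\epsilon_n$ is the error made in replacing the mean energy and the pressure
of $\Lambda_n$, per site, by their limits. The first error comes from boundary
bonds. So does the second, as one sees by tiling a large box with copies of
$\Lambda_n$. Thus $\epsilon_n\le C/n$, and it remains to integrate the hypothesis.
\end{proof}

A \emph{plaquette} is the closed unit face dual to a nearest-neighbour edge. The
plaquettes of a configuration are those separating unequal spins. In the next
proof and in Section~\ref{sec:slab}, \emph{contours} are the connected components
of their union.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Extend configurations in $\Lambda_n$ by plus spins, and put
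$\Phi=\ell^{-1}\#\{x:\omega_x\ne\omega_{x+\ell e_d}\}$. Every pair counted here is
separated by a contour. A contour $\Sigma$ with $|\Sigma|$ plaquettes separates at
most $\ell|\Sigma|$ such pairs, and it encloses at most $|\Sigma|^2$ sites. So
$\Phi\le\sum_\Sigma g(\Sigma)$, where the sum is over the contours of $\omega$ and
$g(\Sigma)=\min\{|\Sigma|,2|\Sigma|^2/\ell\}$.

A given family of contours is present with $\gamma_{\Lambda_n,+}$-probability at
most $\prod\e^{-2\beta|\Sigma|}$. Expanding $\prod(1+(\e^{g(\Sigma)}-1))$ gives, for
large $\beta$,
\[
 \log\gamma_{\Lambda_n,+}[\e^\Phi]\le\sum_\Sigma\e^{-2\beta|\Sigma|}g(\Sigma)\e^{g(\Sigma)}
 \le\frac{|\Lambda_n|}\ell\sum_{k\ge1}C(d)^k\e^{-2\beta k}\le\frac{|\Lambda_n|}{10\ell}.
\]
Now use
$I(\mu_{\Lambda_n}|\gamma_{\Lambda_n,+})\ge\mu_{\Lambda_n}[\Phi]-\log\gamma_{\Lambda_n,+}[\e^\Phi]$,
divide by $|\Lambda_n|$ and let $n\to\infty$.
\end{proof}

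\section{Proof of the survival of a slab}\label{sec:slab}

Thin spikes pierce the slab at a cost of order $L$, so on our time scale its two
faces touch in many places. We must show that these contacts are harmless until
they reach a size of order $L^{d-1}$. As in the theory of metastability
\cite{CCO74,Sch94}, we use a restricted ensemble and show that it is hard to leave.
The estimate adapts Dobrushin's walls, ceilings and groups of walls \cite{Dob72}
to two interacting interfaces. The new feature is that a hole in the slab
\emph{gains} energy.

In this section $m=d-1$, sites are written $(u,j)\in\Z^m\times\Z$, distances are
taken in $\ell^\infty$, and constants depend only on $d$. Points of $\Z^m$ are
\emph{adjacent} if they are at distance one, and connectivity in $\Z^m$ refers to
this relation. We use the following fact \cite{Tim13}.
\begin{enumerate}
\item[(T)] If a subset of $\Z^m$ and its complement are both connected, then the
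points of the subset that are adjacent to the complement form a connected set.
\end{enumerate}

\subsection{The restricted ensemble}

Put $s=\lceil\log^2L\rceil$ and $M=\lfloor(L/16)^m\rfloor$. Let $\omega^*(u,j)$ be
$-1$ for $|j|\le L$ and $+1$ otherwise. For an integer $R$, let
$V=([-R,R]^m\times[-2L,2L])\cap\Z^d$ and $\gamma=\gamma_{V,\omega^*}$.

Call a contour \emph{small} if its diameter is at most $s$. Let
$\varphi=\varphi(\omega)$ be the configuration obtained by erasing all small
contours. Its law is $\gamma(\varphi)\propto\e^{-2\beta|\varphi|}\,\Xi(\varphi)$.
Here $|\varphi|$ counts the plaquettes of $\varphi$ dual to edges meeting $V$, and
$\Xi(\varphi)$ is the partition function of the small contours in $V$ that avoid
the plaquettes of $\varphi$. For $\beta\ge\beta_0(d)$ the cluster expansion
\cite{KP86} gives
\begin{equation}\label{eq:cluster}
 \log\Xi(\varphi)=\mathrm{const}-\sum_{X\text{ meets }\varphi}\Psi(X),\qquad
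 \sum_{X\text{ meets a given plaquette}}|\Psi(X)|\,\e^{\diam X}\le1 .
\end{equation}
The sums run over connected sets $X$ of plaquettes dual to edges meeting $V$, and
$\Psi$ is translation invariant.

We refer to $u\in\Z^m$ as a \emph{column}. A plaquette lies \emph{over} $u$ if its
dual edge has an endpoint in $\{u\}\times\Z$. It is \emph{lateral} if this edge
lies within a layer $\Z^m\times\{j\}$. A column is \emph{simple} if the minus spins
of $\varphi$ in it form an interval $[b,a]$ with $|a-L|,|b+L|\le L/2$. It is
\emph{flat} if it is simple and $\varphi$ is the same in all adjacent columns. The
connected components of the flat columns are the \emph{ceilings}; each has a
single interval $[b,a]$. The components of the remaining columns are the
\emph{walls}.

Let $w(u)$ be one plus the number of plaquettes of $\varphi$ over $u$. The
\emph{size} of a wall $W$ is $\|W\|=\sum_{u\in W}w(u)$. The wall is \emph{big} if
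$\|W\|\ge s$ and \emph{small} otherwise. Define
\[
 N_z=\sum_{u\text{ in a big wall},\ |u-z|\le2M}w(u),\qquad
 \cA=\{N_z\le M\text{ for all }z\in\Z^m\}.
\]
On $\cA$ every wall has size, and hence diameter, at most $M$.

By (T), each component of the complement of a wall $W$ contains exactly one
ceiling adjacent to $W$. So walls and ceilings form a tree under adjacency. We
root it at the infinite ceiling. The walls among the ancestors of a wall or
ceiling are then exactly the walls that enclose it. We need one consequence.
\begin{enumerate}
\item[(D)] Suppose that a column $u$ is reached from a ceiling with interval
$[b,a]$ by descending through ceilings and small walls only. Then all plaquettes
over $u$ are within distance $2s^2$ of height $a$ or $b$, and $\varphi(u,\cdot)=-1$
between these two ranges.
\end{enumerate}
Indeed, at most $s$ small walls contain or enclose $u$. Two ceilings adjacent to
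the same small wall differ in fewer than $s$ layers, since each such layer
contains a lateral plaquette over the wall. Finally, $\varphi$ has no small
contour, so each plaquette over a small wall is joined within $s$ steps to a
plaquette over an adjacent ceiling.

\begin{lemma}[Peierls estimate]\label{lem:peierls}
For $\beta\ge\beta_0(d)$, large $L$, and all $R$, $z$ and $k_0\ge1$,
\[
 \gamma(N_z\ge k_0\mid\cA)\le\e^{-\max\{k_0,s\}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
We may assume $x=(0,j)$ with $|j|\le L/2$. Put $T=\e^{M/(10d)}$ and
$R=\lceil T^2\rceil$. Let $Y$ be the dynamics in $V$ with boundary condition
$\omega^*$, started from $\gamma(\cdot\,|\,\cA)$. Let $\tilde Y$ be the same process
with all jumps out of $\cA$ suppressed. It is stationary, by reversibility.

A single flip changes $\varphi$ only within distance $s+3$ of the flipped site. It
can also turn small walls near that site into parts of big ones, or conversely.
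Altogether it changes each $N_z$ by at most $Cs^d<M/2$. Thus a jump can be
suppressed only if $N_z\ge M/2$ for some $z$. By Lemma~\ref{lem:peierls}, $Y$ and
$\tilde Y$ separate before time $T$ with probability at most
\[
 C\e^{2d\beta}\,T\,|V|\,R^m\e^{-M/2}\le C\e^{2d\beta}L\,T^{4m+1}\e^{-M/2}=o(1).
\]

Under $\gamma(\cdot\,|\,\cA)$ we have $N_0=0$ with probability $1-o(1)$. In that case
no big wall contains or encloses the column $0$, so $\varphi(x)=-1$ by (D). Given
$\varphi$, the usual Peierls argument shows that a small contour surrounds $x$ with
probability at most $1/100$. Hence $\mathbb P(Y_t(x)=+1)\le1/100+o(1)$ for $t\le T$.

By attractiveness, $X$ is dominated by the dynamics in $\Z^m\times[-2L,2L]$ with
plus boundary condition, started from all minus. By finite speed of propagation,
this process agrees at $x$ up to time $T$, with probability $1-o(1)$, with the
dynamics in $V$ with boundary condition $\omega^*$ started from all minus. The
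latter is dominated by $Y$.
\end{proof}

\subsection{Proof of the Peierls estimate}

Let $\varphi\in\cA$ with $N_z\ge k_0$. Put $\varrho(W)=\|W\|$ for small walls and
$\varrho(W)=M$ for big ones. Start with the big walls that come within distance
$2M$ of $z$. Repeatedly add any wall $W$ that is within distance $\varrho(W)$ of a
wall already chosen. Call the final family $\cW$ and its union $U$, and put
$k=\sum_{W\in\cW}\|W\|\ge\max\{k_0,s\}$. We construct $\varphi'\in\cA$ such that
\begin{equation}\label{eq:map}
 \gamma(\varphi)\le\e^{-(c\beta-C)k}\gamma(\varphi'),
\end{equation}
and show that, for given $k$, each $\varphi'$ has at most $C^k$ preimages. Summing
over $\varphi'$ and $k$ then proves the lemma.

\smallskip\noindent\emph{Step 1: the map.}
Every wall enclosing a column of $U$ belongs to $\cW$. Hence each component $K$ of
$\Z^m\setminus U$ contains exactly one ceiling adjacent to $U$, and the rest of $K$
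descends from it. Let $[b_K,a_K]$ be its interval. If $K$ is finite, it is
enclosed by a wall of $\cW$. It then lies within distance $M$ of $U$ and contains
only small walls. By (D), its plaquettes split into an upper part near height
$a_K$ and a lower part near height $b_K$.

Define $\varphi'=\omega^*$ over $U$ and $\varphi'=\varphi$ over the infinite
component. Over a finite component $K$, translate the upper part vertically by
$L-a_K$ and the lower part by $-L-b_K$. All columns of $U$ become flat, flat
columns stay flat, and $w$ is unchanged outside $U$. Therefore $\varphi'\in\cA$.

Moreover, $\varphi'$ has no small contour. A finite contour with a plaquette over
a flat column contains both plaquettes over that column, so it is not small. Any
other finite contour lies over a wall outside $\cW$ and is a translate of a contour
of $\varphi$.

\smallskip\noindent\emph{Step 2: the energy.}
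Let $P$ be the number of lateral plaquettes over $U$, and let $v(u)$ be the (even)
number of non-lateral plaquettes over $u$. Then
$|\varphi|-|\varphi'|=P+\sum_{u\in U}(v(u)-2)$. Put
\[
 P'=P+\sum_{u\in U}(v(u)-2)_+,\qquad
 D=\{u\in U:v(u)\le2,\ u\text{ is not simple}\}.
\]
A column of $U\setminus D$ either has $v(u)\ge4$ or is within distance one of a
lateral plaquette over $U$. Thus $k\le C(P'+|D|)$ and
$|\varphi|-|\varphi'|\ge P'-2|D|$. We claim that $|D|\le P/4$, which gives
\begin{equation}\label{eq:energy}
 |\varphi|-|\varphi'|\ge ck .
\end{equation}

A column $u\in D$ differs from $\omega^*$ in more than $L/2$ layers $j$. For such
a $j$, let $F$ be the component of $u$ in
$\{u':\varphi(u',j)\ne\omega^*(u',j)\}$. Fill its holes, and let $p(F,j)$ be the
number of nearest-neighbour edges leaving the filled set. The isoperimetric
inequality gives $|F|\le p(F,j)^{m/(m-1)}$. By (T), the corresponding lateral
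plaquettes lie over a single wall. This wall contains or encloses $u$, so it
belongs to $\cW$. Distinct pairs $(F,j)$ give disjoint sets of plaquettes.

The walls containing or enclosing $u$ have total size at most $N_u+s^2\le2M$. So
$p(F,j)\le8M/L$ for at least $L/4$ of the layers associated with $u$. Counting
incidences between $D$ and these pairs $(F,j)$, we obtain
\[
 \frac L4|D|\le\sum_{(F,j)}p(F,j)^{m/(m-1)}\le\Big(\frac{8M}L\Big)^{1/(m-1)}P\le\frac L{16}P .
\]
This proves the claim. It is this step that limits $M$ to the order $L^m$.

\smallskip\noindent\emph{Step 3: the small contours.}
We compare \eqref{eq:cluster} for $\varphi$ and $\varphi'$. By the construction of
$\cW$, we have $w(u)\le\max\{3,\dist(u,U)\}$ for $u\notin U$. So the sets $X$ with a
plaquette over a column within distance one of $U$ contribute at most
\[
 C\sum_uw(u)\,\e^{-\dist(u,U)}\le Ck
\]
to either sum. Every other $X$ lies over a single component $K$. For the infinite
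component the terms coincide. For a finite component, the terms with
$\diam X\le L/10$ are matched by vertical translation. The remaining ones
contribute at most $\e^{-L/10}s\,(2M+1)^m|U|\le k$. Together with
\eqref{eq:energy}, this proves \eqref{eq:map}.

\smallskip\noindent\emph{Step 4: the number of preimages.}
We first specify $U$. Each wall of $\cW$ is attached either to $z$ or to a column
of an earlier wall. There are at most $C^k$ choices for the sizes, the shapes and
the pattern of attachments. Given these, a wall $W$ has at most $C^{\|W\|}$
positions; for big walls this uses $(4M+1)^m\le\e^s$. So there are at most $C^k$
sets $U$.

Given $U$ and $\varphi'$, we know the plaquettes of $\varphi$ over the infinite
component. We know the upper and lower part of each finite component up to a
vertical translation. Consider a contour of $\varphi$ with no plaquette over the
infinite component. If it has a plaquette over a flat column, then it crosses all
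layers $|j|\le L/4$, and by (D) it can do so only over $U$. Otherwise it lies over a
single big wall, which must belong to $\cW$. In both cases it has at least $s$
plaquettes over $U$. So there are at most $k/s$ such contours, and we can specify
one plaquette over $U$ in each of them in at most $C^k(5L)^{k/s}\le C^k$ ways.

Now explore $\varphi$ from all known plaquettes. For each known plaquette over $U$
or over a column adjacent to $U$, record which plaquettes touching it are present.
A plaquette found over a column of a finite $K$ adjacent to $U$ reveals $a_K$ or
$b_K$, and hence the whole corresponding part of $K$. The exploration recovers
$\varphi$ from at most $Ck$ binary answers. This completes the proof of
Lemma~\ref{lem:peierls}. \qed

\section{Proof of the planar estimate}\label{sec:plane}

We prove Lemma~\ref{lem:plane}. A measure with tiny Fisher information is locally
stationary in the sense of \cite{LMRRW24}, and in particular it is nearly Gibbs on
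boxes of logarithmic size. This makes its long contours isolated and locally
straight. Such a contour can be slid sideways through a polynomial number of local
changes. Sliding shows first that long contours are globally straight, and then
that they would collide if there were many of them.

Throughout, $d=2$, $\beta>\beta_c$, $\zeta=\e^{-2\beta}$, and distances are
Euclidean.

\subsection{Contours and equilibrium estimates}

For a square $\Lambda$, let $G(\Lambda)$ consist of the dual edges having an
endpoint at a corner of a unit square centred at a site of $\Lambda$. Its vertices
have degree four or are leaves. Record which of these edges separate unequal
spins. This identifies $\gamma_{\Lambda,\eta}$ with the measure proportional to
$\zeta^{|\xi|}$ on the sets $\xi\subset G(\Lambda)$ whose set $\partial\xi$ of odd
vertices is a fixed set $T_\eta$ of leaves.

Where four edges of $\xi$ meet, pair north with east and south with west. This
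splits $\xi$ into \emph{contours}, which are closed, or open and join two leaves.
A walk is \emph{admissible} if it repeats no edge and obeys the pairing at every
vertex that it passes twice. To \emph{splice} two consecutive admissible walks,
follow the first until it first meets the second, and continue along the second
from its last visit to that vertex. The result is admissible. The \emph{defect} of
a walk is the maximum of $|z_1-z_2|+|z_2-z_3|-|z_1-z_3|$ over vertices visited in
this order.

For a family $\Gamma$ of contours, let $\Delta(\Gamma)$ consist of the edges of
$\Gamma$ and of all edges at vertices where $\Gamma$ has exactly two edges which
are not one of the two pairs. Then $\xi$ has $\Gamma$ among its contours if and
only if $\xi\cap\Delta(\Gamma)=\Gamma$. For a finite edge set $E$ put
\[
 Z_E(T)=\sum_{\xi\subset E,\ \partial\xi=T}\zeta^{|\xi|},\quad Z_E=Z_E(\emptyset),\quad
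 \langle T\rangle_E=\frac{Z_E(T)}{Z_E},\quad
 q_E(\Gamma)=\zeta^{|\Gamma|}\frac{Z_{E\setminus\Delta(\Gamma)}}{Z_E}.
\]
By duality, $\langle T\rangle_E$ is a spin correlation of the free Ising model on
$E$ at an inverse temperature below $\beta_c$. We use four standard facts; for
(F1)--(F3) see \cite{PV99} and the appendix of \cite{CV12}.
\begin{enumerate}
\item[(F1)] $\langle T\rangle_E$ increases with $E$, and
$\langle T\triangle T'\rangle_E\ge\langle T\rangle_E\langle T'\rangle_E$.
\item[(F2)] There is a norm $\tau$, the surface tension, with
\[
 \tau(v)+\tau(v')-\tau(v+v')\ge c\,(|v|+|v'|-|v+v'|).
\]
The total $q_E$-weight of the contours that run from $z_0$ to $z_k$ and visit
$z_1,\dots,z_{k-1}$ in this order is at most
$C^k\exp(-\sum_i\tau(z_i-z_{i-1}))$. Closed contours, with $z_k=z_0$, are included.
\item[(F3)] For leaves $a,b$ of $G(\Lambda_s)$ we have
$\langle\{a,b\}\rangle_{G(\Lambda_s)}\ge\exp(-\tau(a-b)-Cs^{3/4})$.
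\item[(F4)] For $e\in E$, the number
$\log(Z_E/Z_{E\setminus e})=\log(1+\zeta\langle\partial e\rangle_{E\setminus e})$
lies in $[0,\log2]$. It changes by at most $C\e^{-cs}$ if $E$ is altered at
distance more than $s$ from $e$.
\end{enumerate}
For (F4), write $\langle\partial e\rangle$ as a connection probability in the
random-cluster model. By monotonicity, the edges beyond distance $s$ change it by
at most the probability of a connection to that distance, which decays
exponentially.

The next lemma is a version, on the linear scale, of estimates of Coquille and
Velenik \cite{CV12}.

\begin{lemma}[Open contours in a box]\label{lem:static}
There is $\kappa\in(0,1)$ such that the following hold under
$\gamma_{\Lambda_s,\eta}$, for all $s$, $\eta$ and $\delta>0$.
\begin{enumerate}
\item[(i)] With probability at least $1-C\e^{-cs}$, every open contour has at most
$Cs$ edges, and at most one of them comes within distance $\kappa s$ of the origin.
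\item[(ii)] The probability that an open contour has defect above $\delta$, or that
a closed contour has diameter above $\delta$, is at most $\exp(Cs^{3/4}-c\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G(\Lambda_s)$. By (F1), a family $\Gamma$ of open contours with endpoint
set $T$ is present with probability
\[
 q_G(\Gamma)\,\frac{\langle T_\eta\setminus T\rangle_{G\setminus\Delta(\Gamma)}}{\langle T_\eta\rangle_G}
 \le\frac{q_G(\Gamma)}{\langle T\rangle_G}.
\]
The bound on the defect follows from (F2), (F3) and a union bound over the two
endpoints and $z_1,z_2,z_3$. For closed contours, condition on the open ones and
use (F2).

To bound the length, fix a large constant $r_0$, and mark a contour each time it
reaches $\ell^\infty$-distance $r_0$ from the previous mark. There are at most
$Cr_0^2$ edges between marks. By (F2), the contours from a given leaf with at least
$k$ marks have total weight at most $Cs(Cr_0\e^{-cr_0})^k\le Cs\,2^{-k}$. Since
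$\langle T\rangle_G\ge\e^{-Cs}$, it suffices to take $k$ a large multiple of $s$.

Finally, consider two open contours with endpoints $a_1,\dots,a_4$ that both come
within $\kappa s$ of the origin. Use
$q_G(\lambda\cup\lambda')=q_G(\lambda)q_{G\setminus\Delta(\lambda)}(\lambda')$ and
(F2). The total weight of such pairs is at most
$Cs^C\exp(-\sum_i\tau(a_i)+C\kappa s)$. Two of the $a_i$ make an angle of at most
$\pi/2$ at the origin. Pairing these two, and the other two, in (F1) and (F3) gives
$\langle T\rangle_G\ge\exp(-\sum_i\tau(a_i)+cs-Cs^{3/4})$. Take $\kappa$ small and
sum over the endpoints.
\end{proof}

\subsection{The skeleton}

Fix $\eta$, and write $\gamma=\gamma_{\Lambda_n,\eta}$, $G=G(\Lambda_n)$ and
$\rho=f\gamma$. Assume that $\cJ_{\Lambda_n,\eta}(\rho)\le n^{-K}$. We use the scales
\[
 w_0=\lceil K_0\log n\rceil,\qquad w=2\lceil K_1\log n\rceil,\qquad
 W=\lceil K_2\log n\rceil,\qquad W^*=10W/\kappa .
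\]
The constants $K_0,K_1,K_2,K$ are chosen in this order, each large in terms of
$\beta$ and the preceding ones, and then $n$ is taken large. \emph{The constants
$c$ and $C$ do not depend on these choices.} For $i=1,2,3$, let $B_i$ be the set of
dual vertices in $[-n+i\sqrt n,\,n-i\sqrt n]^2$.

Let $Q\subset\Lambda_n$ be a rectangle with sides at most $30W^*$, and let
$\gamma_Q$ denote $\gamma$-expectation given the spins outside $Q$. By
Cauchy--Schwarz and \eqref{eq:gap}, with norms taken in $L^1(\gamma)$,
\begin{equation}\label{eq:dlr}
 \|f-\gamma_Qf\|\le2\|f-(\gamma_Q\sqrt f)^2\|
 \le4\,\gamma\big[(\sqrt f-\gamma_Q\sqrt f)^2\big]^{1/2}\le\e^{CW}n^{-K/2}\le\e^{-W}.
\end{equation}

A contour is \emph{small} if it is closed and has diameter at most $W^*$. The
other contours form the \emph{skeleton} $\Sk$. An \emph{arc} is a sub-walk of a
skeleton contour. Write
\[
 \gamma(\Gamma)=\gamma(\Sk=\Gamma),\qquad \rho(\Gamma)=\rho(\Sk=\Gamma),\qquad
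 \bar f(\Gamma)=\rho(\Gamma)/\gamma(\Gamma).
\]
By (F2), a $\zeta$-weighted even subgraph of any $E\subset G$ has only small
contours with probability $1-O(n^2\e^{-cW})$. Hence
\begin{equation}\label{eq:weight}
 \gamma(\Gamma)=\big(1-O(n^2\e^{-cW})\big)\,q_G(\Gamma)/\langle T_\eta\rangle_G .
\end{equation}
Remove the edges of $\Delta(\Gamma)$ from $G$ in lexicographic order and apply (F4)
to each. This gives
\begin{equation}\label{eq:local}
 \log\gamma(\Gamma)=\mathrm{const}-\sum_{e\in\Delta(\Gamma)}\psi(e,\Gamma)+O(n^2\e^{-cW}),
 \qquad0\le\psi\le C .
\end{equation}
Up to an error $C\e^{-c_0s}$, where $c_0=c_0(\beta)>0$, the term $\psi(e,\Gamma)$
is a translation-invariant function of the part of $(G,\Gamma)$ within distance $s$
of $e$. We take $K_0$ so large that $\e^{-c_0w_0}\le n^{-20}$.

Let $A=A(\beta)\ge1$ be a large constant. A vertex $z$ is \emph{$s$-isolated} if
all skeleton edges within distance $s$ of $z$ lie on one arc with at most $As$
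steps. The \emph{defect at $z$} is the largest defect of an arc through $z$ with at
most $W$ steps. Apply Lemma~\ref{lem:static} and \eqref{eq:dlr} to the boxes of
radius about $s/\kappa$ and $2W$ around $z$. No skeleton contour fits in these
boxes, so its pieces there are open contours. For $z\in B_1$ and $1\le s\le W$ we get
\begin{equation}\label{eq:rough}
 \rho(z\text{ is not $s$-isolated, or the defect at $z$ exceeds }s)\le\e^{CW^{3/4}-cs}
 =n^{o(1)}\e^{-cs}.
\end{equation}

Call a skeleton \emph{regular} if
\begin{itemize}
\item every $z\in B_1$ is $s$-isolated for all integers $s\in[w_0,W]$,
\item the defect at every $z\in B_1$ is at most $w_0$, and
\item no skeleton contour of diameter at most $2W^*$ meets $B_1$.
\end{itemize}
By \eqref{eq:rough}, and by Lemma~\ref{lem:static}(ii) with \eqref{eq:dlr} for the
last condition, $\Sk$ is regular with $\rho$-probability at least $1-n^{-20}$.

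Put $\vartheta=1/100$ and $w_1=C_1w_0$, where $C_1=C_1(\beta)$ is a large integer.
In a regular skeleton, consider an arc in $B_1$ with $k\in[w_1,W]$ steps and
displacement $v$. Isolation gives $|v|\ge k/(2A)$. The bound on the defect gives
$v'\cdot v/|v|\ge|v'|-2w_0$ for the displacement $v'$ of any sub-arc. Hence
\begin{equation}\label{eq:angle}
 \text{sub-arcs with at least $w_1$ steps have displacement within angle $\vartheta$ of $v$.}
\end{equation}
The displacement of a sub-arc with exactly $w_1$ steps is called an
\emph{increment}. If all increments of an arc in $B_1$ are within angle $1$ of a
unit vector $u$, then
\begin{equation}\label{eq:advance}
 \text{every sub-arc with $k$ steps advances by at least }\frac k{4A}-2w_1
 \text{ in direction }u .
\end{equation}
Call a skeleton \emph{good} if it is regular and, for every arc in $B_2$, all
increments are within angle $10\vartheta$ of the first one. By
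\eqref{eq:advance}, a good skeleton has no closed contour contained in $B_2$.

Finally, let $\pi,\alpha,\pi'$ be consecutive arcs of a skeleton $\Gamma$. Suppose
that $\alpha\subset B_2$, that $\pi$ and $\pi'$ have at most $2w$ steps, and that
their union extends to an arc by $W/4$ further steps at each end. Translate
$\alpha$, and replace $\pi$ and $\pi'$ by walks with at most $2w$ steps that
reconnect it. If the result is a skeleton $\Gamma'$ in which the new walk is an
arc, we call $\Gamma'$ a \emph{slide} of $\Gamma$.

\begin{lemma}[Small contours are in equilibrium]\label{lem:small}
$\|f-\bar f(\Sk)\|\le n^C\e^{-cW}$.
\end{lemma}

\begin{lemma}[Detailed balance for slides]\label{lem:slide}
Summing over all regular $\Gamma$ and all slides $\Gamma'$ of $\Gamma$,
\[
 \sum\gamma(\Gamma)\,|\bar f(\Gamma)-\bar f(\Gamma')|\le n^{-20}.
\]
\end{lemma}

\begin{lemma}[Long contours are straight]\label{lem:straight}
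$\rho(\Sk\text{ is not good})\le3n^{-20}$.
\end{lemma}

\begin{lemma}[Long contours are sparse]\label{lem:sparse}
There is $a=a(\beta)\in(0,1)$ such that $\rho[\,|\Sk|\,]\le n^{2-a}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
Let $\tilde\rho=\bar f(\Sk)\gamma$. By \eqref{eq:weight} and (F4) we have
$\gamma(\Gamma)\ge\frac12\e^{-C|\Gamma|}$. Therefore
\[
 I(\tilde\rho\,|\,\gamma)=\sum_\Gamma\rho(\Gamma)\log\frac{\rho(\Gamma)}{\gamma(\Gamma)}
 \le C\rho[\,|\Sk|\,]+\log2\le Cn^{2-a}.
\]
Fano's inequality and the bound $-\log\gamma(\omega)\le Cn^2$ give
\[
 |I(\rho\,|\,\gamma)-I(\tilde\rho\,|\,\gamma)|\le Cn^2\|f-\bar f(\Sk)\|+\log2 ,
\]
which is bounded by Lemma~\ref{lem:small}.
\end{proof}

\subsection{Proofs of the four lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Enumerate the edges $e_1,e_2,\dots$ of $G$. Let $Y_k$ be the contour through $e_k$,
which may be empty, and let $\mathcal G_k$ be generated by $\Sk,Y_1,\dots,Y_k$. By
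telescoping, it suffices to bound
$\|\gamma[f|\mathcal G_k]-\gamma[f|\mathcal G_{k-1}]\|$. Let $Q$ be the part of
$\Lambda_n$ in the square of radius $10W^*$ around $e_k$. By \eqref{eq:dlr} we may
replace $f$ by $g=\gamma_Qf$. The norm is then twice the mean, under $g\gamma$, of
the total variation distance between the conditional laws of $Y_k$ given
$\mathcal G_{k-1}$ under $g\gamma$ and under $\gamma$.

Let $\mathcal H$ be generated by $\mathcal G_{k-1}$ and all contours that reach
distance at least $5W^*$ from $e_k$. These determine the spins outside $Q$, so $g$
is $\mathcal H$-measurable. Thus both conditional laws are mixtures of the laws
$\gamma(Y_k\in\cdot\,|\,\mathcal H)$ over the atoms of $\mathcal H$ inside one atom
of $\mathcal G_{k-1}$.

Given $\mathcal H$, the unrevealed contours form a $\zeta$-weighted even subgraph of
some edge set $E$, conditioned to have only small contours. Dropping this
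conditioning costs $O(n^2\e^{-cW})$. If $Y_k$ is not yet revealed, it then equals a
given small contour $\lambda\subset E$ through $e_k$ with probability
$q_E(\lambda)$. Within distance $3W^*$ of $e_k$, the set $E$ is determined by
$\mathcal G_{k-1}$. By (F4), $q_E(\lambda)$ therefore varies between the atoms only
by a factor $1+O(n^2\e^{-cW})$. So any two of the laws being mixed are within
$n^C\e^{-cW}$ of each other.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
We use canonical paths \cite{JS89}. Call two skeletons \emph{neighbours} if one
arises from the other by replacing an arc in $B_1$ with at most $Cw$ steps by
another such arc with the same endpoints. Let $Q$ be a square of side $Cw$
containing both arcs.

Let $\xi$ be a family of small contours avoiding
$\Delta(\Gamma)\cup\Delta(\Gamma')$. The configurations $\Gamma\cup\xi$ and
$\Gamma'\cup\xi$ agree outside $Q$, so $\gamma_Qf$ takes the same value on them.
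Their probabilities are within a factor $\e^{Cw}$ of each other. By (F4) and
\eqref{eq:weight}, the configurations $\Gamma\cup\xi$ carry a fraction at least
$\e^{-Cw}$ of $\gamma(\Gamma)$. Consequently,
\[
 \gamma(\Gamma)|\bar f(\Gamma)-\bar f(\Gamma')|
 \le\e^{Cw}\,\gamma\big[\,|\bar f(\Sk)-\gamma_Qf|\,;\ \Sk\in\{\Gamma,\Gamma'\}\big].
\]
A skeleton has at most $n^C\e^{Cw}$ neighbours. By Lemma~\ref{lem:small} and
\eqref{eq:dlr},
\begin{equation}\label{eq:neighbours}
 \sum_{\text{neighbours}}\gamma(\Gamma)|\bar f(\Gamma)-\bar f(\Gamma')|\le n^C\e^{Cw-cW}.
\end{equation}

Now let $\Gamma'$ be a slide of a regular $\Gamma$. Let $\lambda$ and $\lambda'$ be
the old and the new contour, indexed so that $\lambda'(k)=\lambda(k)+v$ along
$\alpha$. Note that $|v|\le4w$. For each index $k$ of $\alpha$, follow $\lambda'$ up
to $\lambda'(k)$, take a shortest lattice path to $\lambda(k)$, and continue along
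$\lambda$.

Every new vertex is within distance $Cw$ of a vertex of $\lambda$ with nearly the
same index. By isolation on the scale $Cw$, any intersection not already present
in $\Gamma$ or $\Gamma'$ involves only indices within $Cw$ of $k$. Splicing the
three pieces in that range gives a skeleton $\Gamma_k$. If the modified contour is
closed, it does not become small, because its diameter exceeded $2W^*$.

In the sequence formed by $\Gamma$, the $\Gamma_k$ and $\Gamma'$, consecutive terms
are neighbours. As a list of steps, the contour of $\Gamma_k$ differs from
$\lambda$ only in two blocks of length at most $Cw$. This has two consequences.
First, a given skeleton occurs as $\Gamma_k$ for at most $n^C\e^{Cw}$ triples
$(\Gamma,\Gamma',k)$. Second, by isolation, all but $Cw$ edges of $\Delta(\Gamma)$
and $\Delta(\Gamma_k)$ can be matched so that their $w_0$-neighbourhoods are
translates. By \eqref{eq:local}, $\gamma(\Gamma)\le\e^{Cw}\gamma(\Gamma_k)$.

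Telescoping along the sequences and using \eqref{eq:neighbours} bounds the sum in
the lemma by $n^C\e^{Cw-cW}$. This is at most $n^{-20}$ by the choice of $K_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
The idea is to move a short piece of a bent contour to a place where the contour
points in a different direction. This hardly changes the weight, but it creates a
corner, and corners are very unlikely.

Let $\Gamma$ be regular but not good. Index an offending arc $\lambda$ from $0$ and
continue it along its contour in both directions. Put
$u_i=\lambda(i+w_1)-\lambda(i)$. Let $j>0$ be the first index for which the angle
between $u_j$ and $u_0$ exceeds $10\vartheta$. By \eqref{eq:angle}, $j>W/2$, and all
$u_i$ with $-W/2\le i\le j+W/2$ are within angle $14\vartheta$ of $u_0$. By
\eqref{eq:advance}, this range of indices does not wrap around a closed contour.

Remove the steps $1,\dots,w$ and reinsert them after step $j$. The new walk has
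three junctions. Apply \eqref{eq:advance} to the pieces between them. Within the
above range, two vertices of the new walk whose indices differ by at least $Cw_0$
are more than $2w_0$ apart, and the same holds for the old walk. No vertex has
moved by more than $2w$, so by isolation the moved part stays far from the rest of
the skeleton. Splicing at the three junctions therefore erases at most $Cw_0$
steps and gives a slide $\Gamma'$ of $\Gamma$. It has the following properties.
\begin{itemize}
\item All but $Cw_0$ edges of $\Delta(\Gamma)$ and $\Delta(\Gamma')$ can be matched
so that their $w_0$-neighbourhoods are translates. By \eqref{eq:local},
$\gamma(\Gamma)\le\e^{Cw_0}\gamma(\Gamma')$.
\item $\Gamma$ is determined by $\Gamma'$, the junctions and the erased steps. So
each $\Gamma'$ arises from at most $n^C\e^{Cw_0}$ skeletons $\Gamma$.
\item At the last junction, the preceding and the following $w/2$ steps have
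displacements of length at least $w/(4A)$. By \eqref{eq:angle}, these make an angle
of at least $6\vartheta$. So $\Gamma'$ has defect at least $cw-Cw_0\ge c'w$ at a
vertex of $B_1$, where $c'=c'(\beta)>0$.
\end{itemize}
The first property gives
\[
 \rho(\Gamma)\le\e^{Cw_0}\rho(\Gamma')+\gamma(\Gamma)|\bar f(\Gamma)-\bar f(\Gamma')| .
\]
Sum over $\Gamma$, and use the other two properties, \eqref{eq:rough} and
Lemma~\ref{lem:slide}. The probability of being regular but not good is at most
$n^C\e^{Cw_0-cw}+n^{-20}$. This is at most $2n^{-20}$ by the choice of $K_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
If there are many long contours, some of them run close to others. We push one
into its neighbour at bounded cost in probability, which contradicts isolation.
The comparison of the numbers of forward and backward moves is in the spirit of
Kesten's ratio argument \cite{Kes63}.

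Put $r=\lfloor\epsilon_0\log n\rfloor$, $b=\log^2n$ and $\ell=\lfloor n^{1/10}\rfloor$,
where $\epsilon_0=\epsilon_0(\beta)\le1/100$ is small. Call $z\in B_1$ \emph{rough}
if it is not $\lceil r/(4A)\rceil$-isolated or if the defect at $z$ exceeds $c_1r$,
where $c_1=c_1(\beta)$ is small. By \eqref{eq:rough}, there is $a\in(0,1/100)$ such
that the expected number of rough vertices is at most $n^{2-3a}$.

Suppose that $\rho[\,|\Sk|\,]>n^{2-a}$. Since $|\Sk|\le Cn^2$, the following event
has probability at least $cn^{-a}$: the skeleton is good, it has at least
$n^{2-a}/2$ edges, and at most $n^{2-3a/2}$ vertices are rough.

\smallskip\noindent\emph{Step 1: a crowded arc.}
Fix such a skeleton. Its part in $B_3$ consists of at most $Cn$ maximal arcs,
which we orient arbitrarily. Those with at least $\sqrt n$ steps have total length
at least $cn^{2-a}$. The first increment of each is within angle $\pi/4$ of one of
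the four coordinate directions. The four cases are treated alike, so suppose that
the rightward direction accounts for a quarter of the total length, and keep only
those arcs. They satisfy \eqref{eq:advance} with $u=(1,0)$.

Let $\alpha$ be one of them. Consider a vertical dual line $i$ between its
endpoints and at distance more than $b$ from both. The \emph{crossing} of $\alpha$
at $i$ is the sub-arc from the first visit $z_1$ to the last visit $z_2$ of this
line. By \eqref{eq:advance} it has at most $8Aw_1$ steps. The increment after $z_2$
has length at least $r$ and is within angle $1$ of the horizontal. So the defect at
$z_1$ is at least $c\min\{|z_1-z_2|,r\}$. If $z_1$ is not rough, it follows that
$|z_1-z_2|\le r/(4A)$, and then that the crossing has fewer than $r$ steps.

Call $(\alpha,i)$ \emph{usable} if the crossing has fewer than $r$ steps and
\begin{equation}\label{eq:usable}
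 \sum_k\exp\big(-c_0(\dist(\alpha(k),i)-r)_+\big)\le C_2r .
\end{equation}
The sum of the left side over all lines $i$ is at most $Cr|\alpha|$, while $\alpha$
crosses at least $|\alpha|/(5A)$ lines. For a large constant $C_2=C_2(\beta)$,
condition \eqref{eq:usable} therefore holds for at least half of these lines.
Since few vertices are rough, there are at least $cn^{2-a}$ usable pairs.

On each line, all but $Cn/\ell$ of the first-visit vertices have vertices of other
maximal arcs within distance $\ell$, both directly above and directly below. Hence
some arc $\alpha$ has at least $cn^{1-a}$ usable lines with this property. Let
$i_0$ be the median one.

There are at most $Cn^5$ choices for $i_0$, for the first and last directed edges
of $\alpha$, and for the coordinate direction. We fix a choice that occurs on a set
$\mathcal R_0$ of skeletons with $\rho(\mathcal R_0)\ge2n^{-6}$.

\smallskip\noindent\emph{Step 2: moves.}
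Consider skeletons having an arc $\alpha$ with the fixed first and last edges. Take
lines $i<i_0-b$ and $i'>i_0+b$ between the endpoints of $\alpha$, at distance more
than $b$ from both, and suppose that their crossings have at most $r$ steps. An
\emph{up-move at $(i,i')$} translates the part of $\alpha$ between these crossings
by $(0,1)$ and replaces the crossings by walks with at most $r$ steps. The result
must be a skeleton $\Gamma'$ in which the new walk is an arc. \emph{Down-moves} are
defined with $(0,-1)$; they are exactly the inverses of up-moves.

Give a move from $\Gamma$ to $\Gamma'$ the weight
$\min\{1,\gamma(\Gamma')/\gamma(\Gamma)\}$. Let $U(\Gamma)$ and $D(\Gamma)$ be the
total weights of the up-moves and the down-moves from $\Gamma$. Both are at most
$Cn^216^r$. Within $\ell+1$ moves of $\mathcal R_0$ the arc $\alpha$ stays in $B_2$,
so moves from good skeletons there are slides.

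For $\Gamma\in\mathcal R_0$ and usable lines $i,i'$, replacing the two crossings by
vertical segments gives an up-move. Indeed, the three remaining parts of $\alpha$
lie in the three open regions cut out by the lines, and the rest of the skeleton
is far away by isolation. Apply \eqref{eq:local} to each edge near $\alpha$, with
radius equal to its distance from the two lines minus $r+3$, capped at $w_0$. By
\eqref{eq:usable}, the move has weight at least $\e^{-Cr}$. As $\epsilon_0$ is small,
\begin{equation}\label{eq:many}
 U(\Gamma)\ge cn^{2-2a}\e^{-Cr}\ge n^{19/10}\qquad(\Gamma\in\mathcal R_0).
\end{equation}

In a good skeleton, isolation implies that the validity of a move depends only on
the replacement walks and on the steps of $\alpha$ within $Cw_0$ of the two
crossings. By \eqref{eq:local}, so does its weight, up to an error $n^{-10}$. A move
at $(i,i')$ leaves these data unchanged for all moves whose lines are more than $b$
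away from $i$ and $i'$. There are at most $Cnb\,16^r$ other moves. Thus, whenever a
move joins two good skeletons $\Gamma,\Gamma'$ within $\ell+1$ moves of
$\mathcal R_0$,
\begin{equation}\label{eq:stable}
 |U(\Gamma)-U(\Gamma')|+|D(\Gamma)-D(\Gamma')|\le n^{11/10}.
\end{equation}

\smallskip\noindent\emph{Step 3: pushing.}
One of the inequalities $U\ge D$ and $D\ge U$ holds on at least half of the mass of
$\mathcal R_0$. Suppose it is the first, and shrink $\mathcal R_0$ accordingly. In
the other case, exchange up and down; by \eqref{eq:many} we then have
$D\ge n^{19/10}$.

Run the Markov chain $P$ that chooses an up-move with probability proportional to
its weight. Start it from the restriction of $\rho$ to $\mathcal R_0$, which has
mass at least $n^{-6}$, and kill it when it reaches a skeleton that is not good.
Every move raises the crossing at $i_0$ by one and leaves the skeleton outside
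$\alpha$ fixed. By the choice of $i_0$, isolation must fail within $\ell$ moves.
\emph{So all the mass is killed within $\ell$ steps.}

Let $\mathcal R_k$ be the set of good skeletons that the surviving chain can reach
at time $k\le\ell$. By \eqref{eq:many} and \eqref{eq:stable}, on $\mathcal R_k$ we
have $U\ge n^{19/10}/2$ and $D\le U+\ell n^{11/10}$. For each up-move,
\[
 \rho(\Gamma)\min\Big\{1,\frac{\gamma(\Gamma')}{\gamma(\Gamma)}\Big\}
 \le\rho(\Gamma')\min\Big\{1,\frac{\gamma(\Gamma)}{\gamma(\Gamma')}\Big\}
 +\gamma(\Gamma)|\bar f(\Gamma)-\bar f(\Gamma')| .
\]
Divide by $U(\Gamma)$ and sum over the up-moves from $\mathcal R_k$ into $\Gamma'$.
The first terms on the right are weights of down-moves from $\Gamma'$. For good
$\Gamma'$ we compare $U(\Gamma)$ with $U(\Gamma')$ by \eqref{eq:stable}. For
$k<\ell$ this gives
\[
 \sum_{\Gamma\in\mathcal R_k}\rho(\Gamma)P(\Gamma,\Gamma')\le\mathrm{err}_k(\Gamma')+
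 \begin{cases}
 (1+Cn^{-7/10})\,\rho(\Gamma')&\text{if $\Gamma'$ is good},\\
 n\,\rho(\Gamma')&\text{otherwise}.
 \end{cases}
\]
A pair of skeletons is joined by at most $Cn^2$ moves, so Lemma~\ref{lem:slide}
gives $\sum_{\Gamma'}\mathrm{err}_k(\Gamma')\le n^{-17}$.

Since $(1+Cn^{-7/10})^\ell\le2$, induction shows that the surviving mass at each
time $k\le\ell$ is bounded by $2\rho$ plus a measure of total mass at most
$2kn^{-17}$. By Lemma~\ref{lem:straight}, the total mass killed in $\ell$ steps is
at most
\[
 \ell\,\big(6n^{-19}+2(\ell+1)n^{-17}\big)<n^{-6}.
\]
This is the desired contradiction.
\end{proof}

\subsection*{Disclosure of AI use}
This note, including its proofs, was written by an AI model.

\end{document}
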